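\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hyp}{\mathbb{Z}_2^n}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\indev}[1]{\mathbf{1}_{[#1]}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of optimality for the Connor--Jacka coupling on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connor and Jacka found a coupling of two continuous-time random walks on the hypercube $\hyp$ whose coupling time is stochastically smallest among all co-adapted couplings. We give a short, elementary proof of their theorem, based on comparing the solutions of one linear differential equation at two values of a parameter.
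\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\hyp$ for the set of vectors $x=(x(1),\dots,x(n))$ with entries in $\{0,1\}$. In the symmetric continuous-time random walk on $\hyp$, the $n$ coordinates flip at the times of $n$ independent Poisson processes of rate one. All paths are taken to be right-continuous.

Fix two states $x,y\in\hyp$. A \emph{coupling} $c$ is a pair of processes $(X,Y)$ on one probability space, where $X$ has the law of the walk started from $x$ and $Y$ has the law of the walk started from $y$. Its \emph{coupling time} is
\[ \tau^c=\inf\{t\ge0 : X_s=Y_s \text{ for all } s\ge t\}. \]
Let $U_t=\{i : X_t(i)\ne Y_t(i)\}$ be the set of coordinates which are \emph{unmatched} at time $t$, and let $N_t=|U_t|$.

\begin{defn}\label{defn:co-adapted}
A coupling is \emph{co-adapted} if both walks are adapted to some filtration $(\FF_t)_{t\ge0}$ for which, whenever $0\le s\le t$,
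\[ \law(X_t\mid\FF_s)=\law(X_t\mid X_s)\quad\text{and}\quad \law(Y_t\mid\FF_s)=\law(Y_t\mid Y_s). \]
The pair $(X,Y)$ need not be Markov. The class of co-adapted couplings is denoted by $\mathcal{C}$.
\end{defn}

Aldous~\cite{Aldous} described a coupling which removes unmatched coordinates two at a time for as long as possible. Connor and Jacka~\cite{CJ} modified it so that an odd value of $N$ is first made even, and proved that the resulting coupling minimises $\prob{\tau^c>t}$ over $\mathcal{C}$, for every $t$. Their proof encodes a general co-adapted coupling by a matrix-valued control, and uses stochastic calculus to arrive at a linear programme for the jump rates of $N$. Its solution depends on two inequalities, one for each parity of $N$, which they establish by Laplace transforms and the Bernstein--Widder theorem. Connor~\cite{Connor} extended the result to products of complete graphs, referring back to~\cite{CJ} for the case of the hypercube.

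In this note we reprove the theorem from first principles. We keep from~\cite{CJ} the standard idea, Bellman's principle, of testing an arbitrary coupling against the value function of the candidate. There are two simplifications. First, we do not describe the joint dynamics of a general coupling: it is enough to count the unmatched coordinates which each walk changes (Lemma~\ref{lem:count}). Second, both parity inequalities are read off from a single integral (Proposition~\ref{prop:gain}). No stochastic calculus, linear programming or transform theory is needed.

\section{Co-adapted couplings over a short time interval}\label{sec:co-adapted}

The following lemma contains all that we use about a general member of $\mathcal{C}$.

\begin{lem}\label{lem:count}
Let $c\in\mathcal{C}$, $s\ge0$ and $\delta>0$, and put
\[ J=\sum_{i\in U_s}\left(\indev{X_{s+\delta}(i)\ne X_s(i)}+\indev{Y_{s+\delta}(i)\ne Y_s(i)}\right). \]
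Then
\[ N_{s+\delta}\ge N_s-J,\qquad \Ex{J\mid\FF_s}\le 2N_s\delta,\qquad \prob{J\ge3}\le n^2\delta^2 . \]
\end{lem}

\begin{proof}
A coordinate in $U_s$ remains unmatched unless one of the walks changes it, which gives the first bound. Given $\FF_s$, the set $U_s$ is known and, by Definition~\ref{defn:co-adapted}, each of the $2N_s$ indicators has mean at most $\delta$. This gives the second. Finally, if $J\ge3$ then one of the two walks jumps at least twice in $(s,s+\delta]$. Each walk makes a Poisson$(n\delta)$ number of jumps in this interval, and so makes two or more with probability at most $(n\delta)^2/2$.
\end{proof}

\section{The optimal coupling}\label{sec:optimal}

\begin{defn}[Connor and Jacka~\cite{CJ}]\label{defn:chat}
The coupling $\hat c$ is the Markov chain on $\hyp\times\hyp$ which moves as follows from a state with $k$ unmatched coordinates:
\begin{itemize}
\item each matched coordinate flips in both walks at once, at rate $1$;
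\item if $k$ is odd, each unmatched coordinate flips in $X$ alone at rate $1$, and in $Y$ alone at rate $1$;
\item if $k$ is even, then for each ordered pair $(i,j)$ of distinct unmatched coordinates, $X(i)$ and $Y(j)$ flip together at rate $1/(k-1)$.
\end{itemize}
\end{defn}

Whatever the state of the pair, each walk flips one coordinate at a time, and flips each coordinate at total rate one. Hence $\hat c$ is a coupling, co-adapted with respect to the natural filtration of the pair. Write $\hat\tau$ for its coupling time.

\begin{thm}[{\cite[Theorem 3.1]{CJ}}]\label{thm:main}
For all starting states $x,y\in\hyp$ and all $T\ge0$,
\[ \prob{\hat\tau>T}=\inf_{c\in\mathcal{C}}\prob{\tau^c>T}. \]
\end{thm}

Under $\hat c$ the process $N$ is itself a Markov chain. It jumps from an odd state $k$ to $k-1$ at rate $2k$, and from an even state $k$ to $k-2$ at rate $k$, until it is absorbed at zero at time $\hat\tau$. These rates do not involve $n$, so for every integer $k\ge0$ we may define
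\[ u_k(t)=\prob{\hat\tau\le t\mid N_0=k}. \]
Thus $u_0\equiv1$, and $u_k(0)=0$ for $k\ge1$. In terms of the differences $d_k=u_{k-1}-u_k$, the backward equations of the chain read
\begin{equation}\label{eqn:backward}
u_k'=2k\,a_k,\qquad\text{where}\quad
a_k=\begin{cases}
0 &\text{if $k=0$,}\\
d_k &\text{if $k$ is odd,}\\
\tfrac12(d_{k-1}+d_k) &\text{if $k\ge2$ is even.}
\end{cases}
\end{equation}
From $k=2m$, the chain behaves like $m$ pairs which disappear independently at rate two. Therefore, for $m\ge1$,
\begin{equation}\label{eqn:even}
u_{2m}(t)=(1-e^{-2t})^m \qquad\text{and}\qquad a_{2m}(t)=\tfrac12e^{-2t}(1-e^{-2t})^{m-1}.
\end{equation}

Equation~\eqref{eqn:backward} has a simple reading: flips of unmatched coordinates occur at total rate $2k$, and under $\hat c$ they raise the value of $u$ by $a_k$ per flip. The next result says that no move involving at most two such flips can do better.

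\begin{prop}\label{prop:gain}
Let $k,l\ge0$ and $j\in\{0,1,2\}$ satisfy $l\ge k-j$. Then, for all $t\ge0$, we have $a_k(t)\ge0$ and
\begin{equation}\label{eqn:gain}
u_l(t)\le u_k(t)+j\,a_k(t).
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eqn:chain}
0\le d_k\le d_{k+1}\le a_k\qquad\text{for even $k\ge2$.}
\end{equation}
For such $k$ we have $a_{k-1}=d_{k-1}=2a_k-d_k$ and $a_{k+1}=d_{k+1}$, so \eqref{eqn:backward} gives
\begin{align*}
d_k'&=u_{k-1}'-u_k'=2(k-2)\,a_k-2(k-1)\,d_k,\\
d_{k+1}'&=u_k'-u_{k+1}'=2k\,a_k-2(k+1)\,d_{k+1}.
\end{align*}
Thus $d_k$ and $d_{k+1}$ solve the \emph{same} equation,
\[ f'=r\,a_k-(r+2)f,\qquad f(0)=0, \]
with $r=2(k-2)$ and $r=2k$ respectively. Put $h(t)=e^{2t}a_k(t)$. The solution $f$ is given by
\[ e^{2t}f(t)=\int_0^t re^{-rs}\,h(t-s)\,ds=\int_0^{rt}e^{-z}\,h(t-z/r)\,dz, \]
where the last integral is read as zero if $r=0$. By~\eqref{eqn:even}, $h$ is non-negative and non-decreasing. The last integral is therefore non-negative, non-decreasing in $r$, and at most $h(t)$. These are the three inequalities in~\eqref{eqn:chain}.

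It follows that, for either parity of $k$,
\[ 0\le d_k\le a_k\quad(k\ge1)\qquad\text{and}\qquad d_{k-1}+d_k\le 2a_k\quad(k\ge2). \]
Indeed, for even $k$ the first statement is part of~\eqref{eqn:chain} and the second is an equality. For odd $k\ge3$ we have $0\le d_{k-1}\le d_k=a_k$ by~\eqref{eqn:chain}, while $a_1=d_1=1-u_1\ge0$. So $a_k\ge 0$, and $u_l-u_k$ is at most $0$ if $l\ge k$, at most $a_k$ if $l=k-1$, and at most $2a_k$ if $l=k-2$. This proves~\eqref{eqn:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\in\mathcal{C}$, let $N$ count the unmatched coordinates under $c$, and put
\[ F(s)=\Ex{u_{N_s}(T-s)},\qquad 0\le s\le T. \]
Then $F(0)=\prob{\hat\tau\le T}$ and $F(T)=\prob{X_T=Y_T}\ge\prob{\tau^c\le T}$. Since $\hat c\in\mathcal{C}$, it is enough to show that $F(T)\le F(0)$, and we may assume that $T>0$.

Take $0\le s<s+\delta\le T$, write $t=T-s-\delta$, and let $J$ be as in Lemma~\ref{lem:count}. Then
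\[ u_{N_{s+\delta}}(t)\le u_{N_s}(t)+J\,a_{N_s}(t)+\indev{J\ge3}. \]
When $J\le2$ this is Proposition~\ref{prop:gain}, because $N_{s+\delta}\ge N_s-J$; when $J\ge3$ the right-hand side is at least one. By Lemma~\ref{lem:count} and~\eqref{eqn:backward},
\[ \Ex{J\,a_{N_s}(t)\mid\FF_s}\le 2N_s\delta\,a_{N_s}(t)=\delta\,u_{N_s}'(t). \]
Taking expectations and applying Taylor's theorem, we obtain
\[ F(s+\delta)\le\Ex{u_{N_s}(t)+\delta\,u_{N_s}'(t)}+n^2\delta^2\le F(s)+(K+n^2)\delta^2, \]
where $K$ is a bound on $[0,T]$ for the continuous functions $|u_0''|,\dots,|u_n''|$. Now choose $\delta=T/M$ for a positive integer $M$, and sum over $s=0,\delta,\dots,(M-1)\delta$. This gives $F(T)\le F(0)+(K+n^2)T^2/M$, and letting $M\to\infty$ completes the proof.
\end{proof}

\begin{rem}
For even $k$, the inequality $d_k\le a_k$ is the same as $d_k\le d_{k-1}$. So~\eqref{eqn:chain} contains the two parity inequalities $d_k\le d_{k\pm1}$ that are proved by complete monotonicity in~\cite[Section 3]{CJ}. The bound on $\Ex{J\mid\FF_s}$ takes the place of the linear constraint imposed there on the downward jump rates of $N$.
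\end{rem}

\section{Comparison with maximal coupling}\label{sec:maximal}

Co-adaptedness entered the proof only through the bound on $\Ex{J\mid\FF_s}$, but it cannot be dropped. There is a \emph{maximal} coupling, for which $\prob{\tau^c>t}$ equals the total variation distance between $\law(X_t)$ and $\law(Y_t)$ at every $t$; see Griffeath~\cite{Griffeath} for discrete time and Sverchkov and Smirnov~\cite{SS} for continuous time. Connor and Jacka~\cite{CJ} used asymptotics in $n$ to show that $\hat c$ is not maximal in general.

The gap is already visible for opposite vertices of $\mathbb{Z}_2^4$. Put $q=e^{-2t}$. At time $t$, each coordinate agrees with its initial value with probability $\alpha=(1+q)/2$, and disagrees with probability $\beta=(1-q)/2$. The total variation distance is therefore
\[ \alpha^4+4\alpha^3\beta-4\alpha\beta^3-\beta^4=\tfrac12q(3-q^2). \]
By~\eqref{eqn:even}, $\prob{\hat\tau>t}=2q-q^2$, which is larger by $\tfrac12q(1-q)^2$. Theorem~\ref{thm:main} thus shows that no co-adapted coupling from these two states is maximal.

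\end{document}
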